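# Planar Perfect Matching Counting is as Hard as Many Determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithm of Fisher, Kasteleyn and Temperley, implemented with nested dissection, counts weighted perfect matchings in a planar $n$-vertex graph with $n^{\omega/2+o(1)}$ arithmetic operations, where $\omega\le 9/4$ is the matrix multiplication exponent. Curticapean and Wang (2026) proved this exponent optimal by encoding one determinant of order $\Theta(\sqrt n)$ in a grid with some negative weights. The count itself can have $\Theta(n)$ bits, and the best known running time has remained $n^{\omega/2+1+o(1)}$.

We strengthen the hardness result. Up to logarithmic factors in size, one grid with weights in $\{-1,0,1\}$ encodes the entire product of two matrices of order $\sqrt n$, or $\sqrt n$ principal minors modulo small primes, or the number of 4-cliques in a $\sqrt n$-vertex graph. One *unweighted* planar graph encodes $\sqrt n$ unrelated sparse determinants of order $\sqrt n$. Thus the running time exponent is at least $3/2$, well above $\omega/2\le 9/8$, unless the respective problems have subcubic algorithms. For algebraic computation trees, we prove an $\Omega(n^{\omega/2})$ bound with positive weights only. Finally, we lower the running time to $O(n^{(\omega+1)/2+\epsilon})\le O(n^{13/8+\epsilon})$.

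## 1 Introduction

Counting perfect matchings is #P-complete [Val79], but on planar graphs the problem can be solved in polynomial time. The Fisher–Kasteleyn–Temperley (FKT) algorithm [TF61, Kas63] orients the edges so that the determinant of the skew-symmetric adjacency matrix is the square of the count. The same identity holds with edge weights. We call the weighted problem #PlanarPM.

Planar separators make this determinant cheaper than a generic one. Building on nested dissection [LRT79, MS06], Yuster [Yus08] evaluates it with $n^{\omega/2+o(1)}$ arithmetic operations. We now know that $\omega\le 9/4$ [Ope26a, Pas26], and equality has been announced [Ope26b].

Curticapean and Wang [CW26] supplied the matching lower bound. They express the generic $m\times m$ determinant as #PlanarPM on a grid of side $O(m)$, which excludes $O(n^{\omega_{\rm DET}/2-\epsilon})$ operations, where $\omega_{\rm DET}$ is the exponent of the determinant. They obtain the same bound for unweighted graphs modulo a fixed prime. They also point out two limitations. Over the reals, their graphs have negative weights, and removing these weakens their bound. Outside algebraic models, hardness for determinants is not known to imply hardness for matrix multiplication.

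### Is one determinant the whole cost?

An arithmetic operation in the FKT algorithm may involve numbers with $\Theta(n)$ bits, even on unweighted graphs. Yuster's algorithm accordingly takes $n^{\omega/2+1+o(1)}$ *time*. The determinant of a 0-1 matrix of order $\sqrt n$ takes only $n^{\omega/2+o(1)}$ time (see Fact 6). So the reduction in [CW26] leaves a factor $n$ of the running time unexplained. We show that a factor $\sqrt n$ can be removed, and we give reductions that account for most of the rest.

### Our results

Our first theorem concerns the grids that the reduction of [CW26] produces from 0-1 matrices.

**Theorem 1.** *Suppose #PlanarPM on $n$-vertex grids with weights in $\{-1,0,1\}$ can be solved in time $O(n^\gamma)$, where $\gamma\ge1$. Then each of the following takes time $\tilde O(m^{2\gamma})$, with a single call to that algorithm:*

- *(a) multiplying two $m\times m$ 0-1 matrices over $\mathbb Z$;*
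- *(b) computing $\det A[S_k]\bmod q_k$ for all $k\in[m]$, given an $m\times m$ integer matrix $A$, sets $S_1,\dots,S_m\subseteq[m]$ and pairwise coprime moduli $q_1,\dots,q_m$, where all numbers have $O(\log m)$ bits;*
- *(c) counting the 4-cliques of an $m$-vertex graph.*

By (a), the exponent $\gamma$ is at least half the running time exponent of matrix multiplication. This needs no hypothesis and no algebraic restriction on the algorithm. By (c), an exponent $\gamma=\omega/2$ would let us count 4-cliques in matrix multiplication time. Any $\gamma<3/2$ would count them in truly subcubic time. Any $\gamma<25/16$ would beat the bound $m^{25/8+o(1)}$ that rectangular matrix multiplication gives [EG04, Uzn26].

A barrier at $3/2$ persists without any weights.

**Theorem 2.** *Suppose the perfect matchings of unweighted planar bipartite $n$-vertex graphs can be counted in time $O(n^\gamma)$, where $\gamma\ge1$. Fix $c\ge 1$.*

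- *(a) Let $p_1,\dots,p_m>28cm$ be distinct primes with $O(\log m)$ bits, and let each $M_k\in\mathbb F_{p_k}^{m\times m}$ have at most $cm$ nonzero entries. Then all $m$ determinants $\det M_k$ can be computed in total time $\tilde O(m^{2\gamma})$.*
- *(b) The 4-cliques of an $m$-vertex graph can be counted in time $\tilde O(m^{5\gamma/2})$.*

The matrices in (a) need not be related, not even in their supports. Wiedemann's algorithm [Wie86] spends $\tilde O(m^2)$ time on each, and we know of no truly subquadratic algorithm, amortized or not. Any $\gamma<3/2$ would give an amortized one.

In the arithmetic model, the exponent $\omega/2$ cannot be raised. There we remove the negative weights and the $\epsilon$ from the bound of [CW26].

**Theorem 3.** *Let $\delta>0$ and let $n=N^2$ with $N$ even. Every algebraic computation tree over $\mathbb R$ that solves #PlanarPM on the $N\times N$ grid, for all edge weights in $(1,1+\delta)$, has depth $\Omega(n^{\omega/2})$.*

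Our last result limits how far such reductions can go. To our knowledge, it is the first subquadratic algorithm for the exact count.

**Theorem 4.** *For every $\epsilon>0$, a bounded-error randomized algorithm solves #PlanarPM on planar $n$-vertex graphs with integer weights of absolute value $n^{O(1)}$ in time $O(n^{(\omega+1)/2+\epsilon})$.*

The table compares the bounds on the running time exponent $\gamma$.

| | Previously | This paper |
|---|---|---|
| Lower bound, weights $-1,0,1$ | half the determinant exponent, at most $9/8$ | half the matrix multiplication exponent; $3/2$ unless 4-cliques can be counted in subcubic time |
| Lower bound, unweighted | half the determinant exponent over $\mathbb F_p$, at most $9/8$ | $3/2$ unless sparse determinants take amortized subquadratic time |
| Upper bound | $\omega/2+1\le 17/8$ | $(\omega+1)/2\le 13/8$ |

The lower bounds above $\omega/2$ are conditional, and they do not meet the upper bound. Several fine-grained hypotheses, including the $k$-Clique Hypothesis, are reported to have been refuted in 2026 (see [Rec26]). We know of no subcubic algorithm for 4-cliques, although we have not determined what the new techniques give for $k=4$. For this reason, Theorems 1 and 2 are stated as reductions, which are valid whatever these complexities turn out to be.

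### Connections to Algebraic Complexity Theory

Flarup, Koiran and Lyaudet [FKL07] showed that weighted planar matchings express determinants with polynomial blowup. Datta, Kulkarni, Limaye and Mahajan [DKLM10] proved a corresponding hardness result for planar 0-1 permanents. The blowup in [CW26] is quadratic, which is optimal when every matrix entry is an indeterminate.

Over the integers, the bits of the entries also take up space in the graph. The next theorem says that a graph of quadratic size has room for a linear number of entries of linear bit-length. Its main content is in (b) and (c), where no signs are available.

**Theorem 5 (Expressiveness).** *Let $m\le r$, let $U\in\{-1,0,1\}^{m\times r}$ and $V\in\{-1,0,1\}^{r\times m}$, and let $D$ be a diagonal matrix of $b$-bit integers.*

- *(a) There is an $O(r)\times O(r+b)$ grid $G$ with weights in $\{-1,0,1\}$ and $\operatorname{pm}(G)=\det(UDV)$.*
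- *(b) Let $Q$ be a $b$-bit integer whose prime factors all exceed $8r$. There is an unweighted planar bipartite graph $G$ on $\tilde O(r^2\sqrt b+rb)$ vertices with $\operatorname{pm}(G)\equiv\det(UDV)\pmod Q$.*
- *(c) Let $t\ge m$ be a power of two, and let $p_1,p_2,\ldots>14t$ be distinct primes whose product has $b$ bits. Let each $M_k\in\mathbb F_{p_k}^{m\times m}$ have at most $t$ nonzero entries. There is an unweighted planar bipartite graph $G$ on $\tilde O(t^2+tb)$ vertices with $\operatorname{pm}(G)\equiv\det M_k\pmod{p_k}$ for all $k$.*

*Each graph can be constructed in time near-linear in the stated size.*

### Proof Overview

**Determinants as path systems.** We build planar networks whose path matrices are the desired matrices. Classical results turn the determinant of a path matrix into a number of perfect matchings [Lin73, GV85, Kup02]. Our layout of a dense matrix, with one crossing gadget per entry, is a network version of the grid in [CW26].

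**Many instances in one integer.** Chinese remaindering packs $m$ diagonal matrices into one with $\tilde O(m)$-bit entries. The rest of the network is shared by all $m$ instances. This is an integer analogue of batch evaluation by interpolation, as used in [Wil16, BK16].

**Crossings without signs.** The usual way to remove signs is to work modulo $Q$ and replace $-1$ by $Q-1$ [Val79]. Doing so at each of $m^2$ crossings would cancel the gain from packing. We instead use the planar networks for the Pascal and Stirling triangles (see [Bre95]), which have small positive weights. Together with $O(m)$ large weights, they produce any Toeplitz matrix modulo $Q$. A logarithmic number of Toeplitz and diagonal matrices then produces any sparse matrix. So $\tilde O(m)$ large weights suffice to permute $m$ wires arbitrarily.

**Compressing Schur complements.** Nested dissection is slow because a Schur complement of order $\sqrt n$ has entries with about $n$ bits. Its denominators, however, all come from one determinant. Using the Smith form, we store it as $XH^{-1}Y$ with integer matrices whose order and bit-length are both about $\sqrt n$.

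## 2 Preliminaries

### 2.1 Perfect Matchings

> *Name:* #PlanarPM
>
> *Instance:* A simple planar graph $G$ with edge weights $w(e)$.
>
> *Output:* $\operatorname{pm}(G)=\sum_M\prod_{e\in M}w(e)$, where $M$ ranges over the perfect matchings of $G$.

We write $A[S]$ for a principal submatrix. In Section 3, matrices act on row vectors.

A *network* is a weighted digraph drawn without crossings in a rectangle, with every arc running from left to right. Its *sources* lie on the left side and its *sinks* on the right side, both numbered from the top. Entry $(i,j)$ of its *matrix* is the total weight of the paths from source $i$ to sink $j$. Concatenating networks multiplies their matrices, stacking them gives the direct sum, and mirroring gives the transpose. Deleting terminals gives a submatrix.

The *split graph* of a network replaces each non-terminal vertex by two vertices joined by a *link* of weight 1. One of them takes the incoming arcs, the other takes the outgoing arcs, and directions are then forgotten. The split graph is planar and bipartite. If the network has a square matrix $T$ and split graph $G$, then

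$$\operatorname{pm}(G)=\det T. \tag{1}$$

Indeed, the arcs in a perfect matching form vertex-disjoint paths from all sources to all sinks, and each such path system extends uniquely by links. By planarity, the paths join source $i$ to sink $i$. The Lindström–Gessel–Viennot lemma [Lin73, GV85] now gives (1).

We also use the following consequence of block elimination. If $C$ has square blocks $C_i$ in positions $(i,i+1 \bmod k)$ and zero blocks elsewhere, then

$$\det(I-C)=\det(I-C_1\cdots C_k). \tag{2}$$

### 2.2 Arithmetic Operations versus Running Time

*Time* refers to a RAM with words of logarithmic length, and $\tilde O$ hides polylogarithmic factors. We use standard near-linear algorithms for integer and polynomial arithmetic, including Chinese remaindering, reduction by many moduli, multipoint evaluation and Taylor shifts [GG13].

The constant $\omega$ is the algebraic exponent in characteristic zero, which is the same over $\mathbb Q$, $\mathbb R$ and $\mathbb C$ [BCS97]. Fix $\theta\in(\omega,3]$. Clearing denominators in a recursive bilinear algorithm shows that $d\times d$ matrices of $b$-bit integers can be multiplied in time $\tilde O(d^\theta b)$. Singularity testing and inversion over $\mathbb F_p$ then take time $\tilde O(d^\theta\log p)$ [BH74].

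Our algorithm needs the *outer product adjoint formula*, as computed by Birmpilis, Labahn and Storjohann.

**Fact 6** ([BLS23, Section 9]). *Let $H$ be a nonsingular $d\times d$ matrix of $b$-bit integers. A Las Vegas algorithm with expected time $(d^\theta b)^{1+o(1)}$ computes the Smith invariants $s_1\mid\dots\mid s_d$ of $H$ and vectors $u_i,v_i\in\{0,\dots,s_i-1\}^d$ such that $H^{-1}-\sum_i v_iu_i^{\mathsf T}/s_i$ is an integer matrix. In particular, it computes $|\det H|=s_1\cdots s_d$.*

## 3 The reductions

We first give gadgets that use signs, then gadgets that avoid them, and finally assemble the graphs.

### 3.1 Gadgets with signs

For a square matrix $A$, define the *gate*

$$\Gamma(A)=\begin{pmatrix}A&I\\ I&0\end{pmatrix},\qquad (x,y)\,\Gamma(A)=(y+xA,\;x).$$

**Lemma 7.** *Let $A$ consist of $k\times k$ square blocks $A_{ij}$ of equal order. Then $\Gamma(A)$ is a product of $2k-1$ block diagonal matrices whose blocks are identity matrices and the gates $\Gamma(A_{ij})$, with each gate used once.*

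*Proof.* Start with the block vector $(x_1,\dots,x_k,y_1,\dots,y_k)$. Move the $y$-blocks past the $x$-blocks by exchanging neighbours, so that $x_i$ meets $y_j$ in step $k-i+j$. Carry out this exchange with $\Gamma(A_{ij})$, which adds $x_iA_{ij}$ to $y_j$. The result is $(y+xA,x)$. ∎

A *round* on $w$ wires is a block diagonal matrix of order $w$ with blocks of the forms $(c)$, $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. The values $c$ are its *coefficients*. We have

$$\Gamma(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$

By Lemma 7, the gate of an $r\times r$ matrix $A$ is therefore a product of $O(r)$ rounds. Each entry of $A$ occurs as one coefficient, and the other coefficients are $\pm1$. Moreover, $\Gamma(0)$ swaps two adjacent wires. Odd–even transposition sorting thus writes every permutation of $w$ wires as $O(w)$ rounds with coefficients in $\{-1,0,1\}$.

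**Lemma 8.** *Let $T$ be a product of $d$ rounds on $w$ wires, and let $2m\le w$. The leading principal minor of $T$ of order $m$ equals $\operatorname{pm}(G)$ for a grid $G$ with even side lengths $O(w)$ and $O(w+d)$. Each coefficient of the rounds is the weight of one edge, and all other weights lie in $\{-1,0,1\}$.*

*Proof.* Add $w-2m$ wires on which all rounds act as the identity. These and the first $m$ wires make up half of all wires, and their principal minor is the one we want. Conjugate by a permutation that takes them to the even positions, at a cost of $O(w)$ rounds. After renaming, $w$ is even and we need the principal minor on the even positions.

Take the grid with rows $1,\dots,w$ and columns $0,\dots,2d+1$. Call $(i,j)$ an *exit* if $i+j$ is even, and an *entry* otherwise. Regard the edge from an entry to its right neighbour as a link, and direct every other edge from its exit to its entry. The grid is then the split graph of a network, drawn by contracting each link to its midpoint. The sources are the vertices $(i,0)$ with $i$ even, and the sinks are the vertices $(i,2d+1)$ with $i$ even.

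By default, horizontal edges have weight 1 and vertical edges have weight 0. For round $k$ and wire $i$, choose $j\in\{2k-1,2k\}$ so that $(i,j)$ is an exit.

- If the round multiplies wire $i$ by $c$, put weight $c$ on the edge from $(i,j)$ to $(i,j+1)$.
- If it adds $c$ times wire $i$ to wire $i\pm1$, put weight $c$ on the edge from $(i,j)$ to $(i\pm1,j)$.

The operations of one round involve disjoint sets of wires. Hence passing columns $2k-1$ and $2k$ multiplies the vector of path sums by round $k$. The matrix of the network is the required submatrix of $T$, and (1) applies. ∎

### 3.2 Gadgets without signs

Fix a $b$-bit modulus $Q$. The *size* of a network with nonnegative integer weights is its number of vertices plus the total bit-length of its weights, with at least one bit per arc.

**Definition 9.** A matrix $X$ *has cost* $S$ if we can construct, in time $\tilde O(S)$, a network of size at most $S$ that has nonnegative integer weights and whose matrix is congruent to $X$ modulo $Q$.

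Costs add under products and direct sums. They do not increase under transposition or passing to a submatrix. A diagonal matrix of order $t$ over $\mathbb Z/Q$ has cost $O(tb)$. In this subsection, indices start at 0.

**Lemma 10.** *The matrix $\big(\binom ej\big)_{e<E,\,j<s}$ has cost $O(Es)$. The Vandermonde matrix $\Lambda=(k^e)_{k<2t-1,\,e<t}$ has cost $\tilde O(t^2)$.*

*Proof.* Take vertices $(e,j)$ for $e<E$ and $j<s$, with arcs from $(e,j)$ to $(e-1,j)$ and to $(e-1,j+1)$. Draw them with $e$ decreasing to the right and $j$ increasing downwards. Join source $e$ to $(e,0)$ from above, and join $(0,j)$ to sink $j$. There are $\binom ej$ paths from source $e$ to sink $j$.

Now give the two arcs just described, leaving $(e,j)$, the weights $j$ and $j+1$ respectively. The path sums become the numbers $\Phi_{ej}$ of surjections from an $e$-set to a $j$-set, since both satisfy $\Phi_{ej}=j(\Phi_{e-1,j}+\Phi_{e-1,j-1})$ with the same initial values. The identity $k^e=\sum_j\binom kj\Phi_{ej}$ writes $\Lambda$ as a binomial matrix times $\Phi^{\mathsf T}$. ∎

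**Lemma 11.** *If all prime factors of $Q$ exceed $2t$, then every Toeplitz matrix over $\mathbb Z/Q$ with at most $t$ rows and columns has cost $\tilde O(t^2+tb)$.*

*Proof.* We may assume that the matrix is square of order $t$. It is then a Hankel matrix times the reversal matrix, which is also Hankel. So it suffices to treat a Hankel matrix $(h_{e+f})$.

Let $F(z)=\prod_{k=0}^{2t-2}(z-k)$, and let $N(z)$ be the polynomial part of $F(z)\sum_{i=0}^{2t-2}h_iz^{-i-1}$. The numbers $F'(k)=\pm k!\,(2t-2-k)!$ are units modulo $Q$. With $d_k=N(k)/F'(k)$, we have $N/F=\sum_k d_k/(z-k)$. Expanding in $z^{-1}$ gives

$$\sum_k d_k\,k^i=h_i\qquad(0\le i\le 2t-2).$$

Hence $(h_{e+f})=\Lambda^{\mathsf T}\operatorname{diag}(d_k)\,\Lambda$, which is the classical Vandermonde decomposition. Computing all $d_k$ takes time $\tilde O(tb)$. Now apply Lemma 10. ∎

Call a square matrix an *$a$-layer* if its nonzero entries $(i,j)$ all satisfy $j-i\in\{-a,0,a\}$.

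**Lemma 12.** *If $1\le a<t$ and all prime factors of $Q$ exceed $14t$, then every $a$-layer of order $t$ over $\mathbb Z/Q$ has cost $\tilde O(t^2+tb)$.*

*Proof.* Write the layer as $D_-Z_{-a}+D_0+D_+Z_a$, where $D_-,D_0,D_+$ are diagonal and $Z_c$ has ones in the positions $(i,i+c)$. Define two 0-1 Toeplitz matrices:

- $E$ is $t\times 7t$ and has ones where $j-i\in\{0,3t,6t\}$.
- $F$ is $7t\times t$ and has ones where $j-i\in\{-a,-3t,a-6t\}$.

Cut both into seven blocks of order $t$. Blocks $0,3,6$ of $E$ are identity matrices, and blocks $0,3,6$ of $F$ are $Z_{-a},I,Z_a$. The layer therefore equals $E\operatorname{diag}(D_-,0,0,D_0,0,0,D_+)\,F$. Now apply Lemma 11. ∎

**Lemma 13.** *Let $t\ge2$ be a power of two. There is a sequence $a_1,\dots,a_L$, depending only on $t$ and with $L=O(\log t)$, such that every $t\times t$ matrix with at most $t$ nonzero entries is a product of an $a_1$-layer, …, an $a_L$-layer. The factors can be found in $\tilde O(t)$ steps.*

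*Proof.* Diagonal matrices are 1-layers, and the transpose of an $a$-layer is an $a$-layer. The Beneš network [Ben64] factors any permutation matrix into $2\log_2t-1$ permutations, each of which flips one prescribed bit in some of the indices. These are $2^j$-layers in a fixed order, and they can be found in $O(t\log t)$ steps.

List the nonzero entries of the given matrix by rows. Let $R_{ie}=1$ if entry $e$ lies in row $i$, and $R_{ie}=0$ otherwise. Define $C$ in the same way from the list by columns. The matrix equals $R\,\Delta\,\Pi\,C^{\mathsf T}$, where the diagonal matrix $\Delta$ holds the values and the permutation $\Pi$ converts one list into the other.

It remains to factor $R$, as $C$ is analogous. Let $E$ have a one in position $(e,e+1)$ whenever entries $e$ and $e+1$ share a row, and zeros elsewhere. Then $R=\Delta'\Pi'(I-E)^{-1}$, where the diagonal matrix $\Delta'$ deletes the empty rows and the permutation $\Pi'$ sends each other row to its first entry. Finally,

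$$(I-E)^{-1}=\prod_{j<\log_2 t}\big(I+E^{2^j}\big),$$

and $I+E^{2^j}$ is a $2^j$-layer. ∎

Dense matrices need one more gadget.

**Lemma 14.** *If all prime factors of $Q$ exceed $4s$, then every $X\in\{-1,0,1\}^{s\times s}$ has cost $\tilde O(s^3+sb)$.*

*Proof.* For each row $i<s$, define a polynomial $g_i$ and integers $a_{is},\dots,a_{is+s-1}$ by

$$g_i(y)=(1+y)^{-is}\sum_jX_{ij}y^j\bmod y^s,\qquad g_i(z-1)=\sum_{k<s}a_{is+k}z^k .$$

These integers have $\tilde O(s)$ bits, and each row takes time $\tilde O(s^2)$. Substitute $z=1+y$, multiply by $(1+y)^{is}$ and compare coefficients. This gives

$$\sum_{is\le e<(i+1)s}a_e\binom ej=X_{ij}\qquad(j<s).$$

So $X=F\operatorname{diag}(a_e)P$. Here $P$ is the $s^2\times s$ binomial matrix, and $F$ is the matrix of the network that joins source $i$ to the sinks $is,\dots,is+s-1$.

Split the $a_e$ into positive and negative parts. Then $X=X^+-X^-$, and both terms have cost $\tilde O(s^3)$ by Lemma 10. In the identity

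$$X=\begin{pmatrix}I&I\end{pmatrix}\begin{pmatrix}X^+&0\\0&X^-\end{pmatrix}\begin{pmatrix}I\\-I\end{pmatrix},$$

the outer factors are Toeplitz, so Lemma 11 completes the proof. ∎

### 3.3 Graph construction

*Proof of Theorem 5.* (a) Pad $U$ and $V$ with zeros to order $r$, and use $3r$ wires. A gate, followed by a round that sets the middle block to zero, maps $(x,0,0)$ to $(xU,0,0)$ in $O(r)$ rounds. The same holds for $V$.

To multiply by $D$, permute the wires into adjacent triples $(x_i,y_i,z_i)$ with $y_i=z_i=0$. Process the bits of $|D_{ii}|$, most significant first, in parallel for all $i$. For each bit, perform the four rounds

$$z_i\gets z_i+y_i,\qquad y_i\gets y_i+z_i,\qquad z_i\gets0,\qquad y_i\gets y_i+c\,x_i,$$

where $c$ is the bit times the sign of $D_{ii}$. At the end, $y_i=D_{ii}x_i$. Set the $x_i$ to zero and move the $y_i$ to the first block.

In total we use $O(r+b)$ rounds with coefficients in $\{-1,0,1\}$, and the leading $m\times m$ block of their product is $UDV$. Lemma 8 gives the grid.

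For (b) and (c), it suffices to bound the cost of the matrix in question, for the following reason. Delete all arcs of weight 0. Replace an arc of weight $a\ge1$ by a series-parallel network with $O(1+\log a)$ unit arcs and exactly $a$ paths. Such a network exists because appending two parallel arcs doubles the number of paths, while adding one arc in parallel to the whole network increases it by one. Subdivide all arcs to make the graph simple. By (1), a square matrix $X$ of cost $S$ thus yields an unweighted planar bipartite graph $G$ on $O(S)$ vertices with $\operatorname{pm}(G)\equiv\det X\pmod Q$.

(b) Put $s=\min(r,\lceil\sqrt b\rceil)$. Pad $U$ to a square matrix of order $s\lceil r/s\rceil$ and cut it into blocks of order $s$. The gate of each block has order $2s\le 2r$, so Lemma 14 applies to it. By Lemma 7, $\Gamma(U)$ has cost

$$\tilde O\big((r/s)^2(s^3+sb)\big)=\tilde O(r^2\sqrt b+rb).$$

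The same bound holds for its submatrix $U$, and likewise for $V$. The matrix $D$ has cost $O(rb)$.

(c) The case $t=1$ is trivial. Otherwise let $Q=\prod_kp_k$, pad each $M_k$ with zeros to order $t$, and factor it by Lemma 13. For each $\ell\le L$, combine the $\ell$-th factors of all $M_k$ by Chinese remaindering. The result is an $a_\ell$-layer over $\mathbb Z/Q$, and computing all these layers takes time $\tilde O(tb)$. By Lemma 12, their product has cost $\tilde O(t^2+tb)$. Its leading $m\times m$ block is congruent to $M_k$ modulo $p_k$ for every $k$. ∎

### 3.4 Proof of the hardness theorems

Consider an integer matrix $M$ of order $m$ whose entries have at most $\lambda\ge 1$ bits, apart from $e$ entries with at most $b\ge\lambda$ bits. Write $M$ as $\sum_{j<\lambda}2^jX_j$ plus one rank-one term per exceptional entry, where the $X_j$ have entries in $\{-1,0,1\}$. This shows that

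$$M=UDV\ \text{ as in Theorem 5, with }\ r=\lambda m+e. \tag{3}$$

*Proof of Theorem 1.* In each case, we reduce to one determinant for which (3) gives $r,b=\tilde O(m)$. Theorem 5(a) then produces a grid with $\tilde O(m^2)$ vertices. All other work takes time $\tilde O(m^2)$.

(a) Let $A$ and $B$ be the matrices, indexed from 0, and let $\beta$ be the least power of two above $m$. Form an acyclic digraph on vertices $x_i,y_k,z_j$ with the weighted arcs

$$x_i\xrightarrow{\ \beta^m\ }x_{i+1},\qquad x_i\xrightarrow{\ A_{ik}\ }y_k,\qquad y_k\xrightarrow{\ B_{kj}\ }z_j,\qquad z_{j+1}\xrightarrow{\ \beta\ }z_j .$$

Let $W$ be its adjacency matrix. Obtain $M$ from $I-W$ by putting a one in position $(z_0,x_0)$. Since $\det(I-W)=1$, the matrix determinant lemma gives

$$\det M=1+\big((I-W)^{-1}\big)_{x_0,z_0}=1+\sum_{i,j}(AB)_{ij}\,\beta^{mi+j}.$$

The base-$\beta$ digits of $\det M-1$ are therefore the entries of $AB$. Fewer than $2m$ entries of $M$ lie outside $\{-1,0,1\}$, and they have $O(m\log m)$ bits.

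(b) Compute a diagonal matrix $\Delta$ with $O(m\log m)$-bit entries that is congruent, modulo each $q_k$, to the indicator matrix of $S_k$. Then

$$\det\begin{pmatrix}I&-\Delta\\A-I&I\end{pmatrix}=\det\big(I+\Delta(A-I)\big)\equiv\det A[S_k]\pmod{q_k}.$$

The congruence holds because, modulo $q_k$, row $i$ of $I+\Delta(A-I)$ is row $i$ of $A$ for $i\in S_k$, and row $i$ of $I$ otherwise.

(c) Let $A$ be the adjacency matrix. Let $p_1,\dots,p_m$ be the first $m$ primes above $72m$, and put $P=\prod_kp_k^3$. Choose a diagonal matrix $\Delta$, with entries in $[0,P)$, that is congruent modulo $p_k^3$ to the indicator matrix of the neighbourhood of vertex $k$. Let $C$ be the block cyclic matrix with blocks $-P\Delta,A,\Delta,A,\Delta,A$. By (2),

$$\det(I-C)=\det\big(I+P(\Delta A)^3\big)\equiv1+P\operatorname{tr}\big((\Delta A)^3\big)\pmod{P^2}. \tag{4}$$

This determines the trace modulo each $p_k^3$. That residue is six times the number of triangles in the neighbourhood of $k$, because this quantity is less than $p_k^3$. The sum of the residues is 24 times the number of 4-cliques. For $I-C$, (3) holds with $r=9m$ and $b=O(m\log m)$. ∎

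*Proof of Theorem 2.* For (a), use Theorem 5(c) with a power of two $t\in[cm,2cm)$ and $b=O(m\log m)$. The graph has $\tilde O(m^2)$ vertices.

For (b), equation (4) requires $\det(I-C)$ only modulo $Q=P^2$. All prime factors of $Q$ exceed $72m=8r$. Theorem 5(b) thus gives a graph with $\tilde O(m^{5/2})$ vertices. ∎

Theorem 3 follows from Lemma 8 and standard tools of algebraic complexity [BCS97]. The trees may use real constants, the four arithmetic operations and sign tests.

*Proof of Theorem 3.* Let the tree have depth $L$. Choose a weight vector in the open box at which every nonzero rational function occurring in the tree is defined and nonzero. All nearby weight vectors follow the same path. That path is therefore a straight-line program computing $\operatorname{pm}$ as a rational function of the weights. By the Baur–Strassen theorem [BS83], a program of length $O(L)$ computes all first partial derivatives of $\operatorname{pm}$. Fix a point $u$ at which this second program makes no division by zero.

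Let $X,Y,Z$ be generic $m\times m$ matrices, and let $C$ be block cyclic with blocks $-X,Y,Z$. Apply Lemma 8 to $\Gamma(I-C)$. For a suitable $m=\Theta(N)$, the resulting grid fits into a corner of the $N\times N$ grid. All side lengths are even, so the remaining vertices have a perfect matching. Give its edges weight 1 and all other new edges weight 0. We obtain a constant vector $a$ and a linear map $\ell$ such that

$$\operatorname{pm}\big(a+\ell(X,Y,Z)\big)=\det(I+XYZ),$$

where each variable occurs, up to sign, on exactly one edge.

Run the second program over the field $\mathbb R(\eta)$ on the weights $(1-\eta)a+\eta u+\ell(X,Y,0)$. At $X=Y=0$, every divisor is a nonzero element of $\mathbb R(\eta)$, as one sees by setting $\eta=1$. So all intermediate results are power series in $X$ and $Y$.

Consider their parts that are bilinear in $X$ and $Y$. The bilinear part of the result of an operation is a linear combination of the bilinear parts of its operands and of $O(1)$ new products, each of a linear form in $X$ and a linear form in $Y$. Hence the bilinear parts of the derivatives at the edges carrying $Z$ form a bilinear map of rank $O(L)$ over $\mathbb R(\eta)$.

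The coefficients of this map are polynomials in $\eta$. At $\eta=0$, it is $(X,Y)\mapsto XY$, up to the signs and order of the outputs. So $m\times m$ matrix multiplication has border rank $O(L)$. By Bini's theorem [Bin80], that border rank is at least $m^\omega$. ∎

## 4 The algorithm

### 4.1 Compressing rational matrices

A *realization* of a rational matrix $S$ is a triple of integer matrices $X,H,Y$ with $S=XH^{-1}Y$. Its *order* is the order of $H$. The order can be increased by padding $H$ with an identity block and $X,Y$ with zeros. The next lemma decreases it at the price of longer entries. Its use of digits is related to the partial linearization in [BLS23].

**Lemma 15.** *Let $S$ be a square matrix with at most $w$ rows, given by a realization of order $d\ge\max(w,2)$. Suppose all entries of $X,H,Y$ and of $S$ have absolute value at most $2^b$, where $b\ge\log_2d$. Put $\beta=\lceil2db/w\rceil$. Then a realization of $S$ of order at most $3w$ with $O(\beta)$-bit entries can be computed in expected time $(d^\theta\beta)^{1+o(1)}$.*

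*Proof.* Let $B=2^\beta$. Hadamard's inequality gives $|\det H|\le2^{2db}\le B^w$. Apply Fact 6, and put $x_i=Xv_i\bmod s_i$ and $y_i=Y^{\mathsf T}u_i\bmod s_i$. Modulo integer matrices,

$$S\equiv\sum_i x_iy_i^{\mathsf T}/s_i. \tag{5}$$

Call $i$ *large* if $s_i\ge B$, and in that case let $\ell_i\ge2$ be the number of base-$B$ digits of $s_i$. Since $\prod_is_i\le B^w$, we have $\sum(\ell_i-1)\le w$ and so $\sum\ell_i\le2w$, with both sums over large $i$.

We compute $x_i$ and $y_i$ only for large $i$. Splitting the corresponding $v_i$ into base-$B$ digits gives at most $2w$ columns of $\beta$-bit numbers. One matrix product, followed by recombination and reduction, therefore yields these $x_i$ in time $\tilde O(d^\theta\beta)$. The $y_i$ are obtained in the same way.

*Large invariants.* Fix a large $i$ and write $s,\ell,x,y$ for $s_i,\ell_i,x_i,y_i$. Expand $x=\sum_{j<\ell}x^{(j)}B^j$ and $s=\sum_{j<\ell}c_jB^j$ in base $B$. Let $f_j$ be the entrywise fractional part of $B^jy/s$. Then, modulo integer matrices,

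$$xy^{\mathsf T}/s\equiv\sum_{j<\ell}x^{(j)}f_j^{\mathsf T}. \tag{6}$$

The vectors $f_j$ satisfy the $\ell$ equations

$$Bf_j-f_{j+1}=q_j\quad(0\le j\le\ell-2),\qquad\sum_{j<\ell}c_jf_j=g. \tag{7}$$

Here $q_j$ is the vector of $(j+1)$-st base-$B$ digits of $y/s$ after the point. The vector $g$ is integral, since it is congruent to $s\cdot y/s$, and its entries lie in $[0,\ell B)$.

Let $H_i$ be the coefficient matrix of (7). It maps the column $(1,B,\dots,B^{\ell-1})^{\mathsf T}$ to $(0,\dots,0,s)^{\mathsf T}$. Deleting its first column and last row leaves a triangular matrix with diagonal entries $-1$. Hence $\det H_i=\pm s$. The right side of (6) thus equals $X_iH_i^{-1}Y_i$, where $X_i$ has columns $x^{(j)}$ and $Y_i$ has rows $q_0^{\mathsf T},\dots,q_{\ell-2}^{\mathsf T},g^{\mathsf T}$.

One division per entry gives the first $\ell+2$ digits of $y/s$. These include all $q_j$, and three consecutive digits approximate $f_j$ within $B^{-3}$. This determines $g$ within $\ell/B^2<1/2$, because $\ell\le2d$ and $B\ge d^2$. Rounding recovers $g$. Over all large $i$, these steps take time $\tilde O(w^2\beta)$.

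*The remainder.* Let $S'=\sum_{i\text{ large}}X_iH_i^{-1}Y_i$. By (6), its entries lie in $[0,2wB)$. Let $\sigma<B$ be the greatest invariant that is not large, or $\sigma=1$ if there is none. All invariants that are not large divide $\sigma$. By (5) and (6), the matrix $Z=\sigma(S-S')$ is integral. The assumed bound on $S$ shows that its entries have $O(\beta)$ bits.

To compute $Z$, take $O(\beta)$ primes that do not divide $\det H$ and whose product is more than twice the bound on its entries. They can be found among the first $O(w\beta)$ primes in time $\tilde O(w\beta)$. Modulo each of them, $H$ and all $H_i$ are invertible, so $Z$ can be evaluated in time $\tilde O(d^\theta)$. The reductions and the final Chinese remaindering take time $\tilde O(d^2\beta)$.

Now $S=\sum_{i\text{ large}}X_iH_i^{-1}Y_i+I(\sigma I)^{-1}Z$. This is a realization with middle matrix $\bigoplus_iH_i\oplus\sigma I$, whose order is at most $3w$. ∎

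### 4.2 Dividing the graph

Let $G$ be planar with maximum degree at most 3, and let $\rho\ge24$ be an integer. Call a vertex set a *$j$-piece* if it has at most $\rho^j$ vertices and at most $216\rho^{(j+3)/2}$ edges leave it. The following is a routine consequence of the separator theorem.

**Lemma 16.** *For $j\ge0$, every $(j+1)$-piece $R$ can be partitioned into at most $12\rho$ $j$-pieces in time $\tilde O(\rho|R|)$.*

*Proof.* For $j=0$, take singletons. For $j\ge1$, give each $v\in R$ the mass

$$\rho^{-(j+1)}+\frac{\operatorname{out}(v)}{216\rho^{(j+4)/2}},$$

where $\operatorname{out}(v)$ counts the edges at $v$ that leave $R$. The total mass is at most 2, and each vertex has mass at most $4/\rho^2\le1/(6\rho)$.

While some part has mass $\mu>1/(2\rho)$, split it as follows. The planar separator theorem [LT79] finds, in linear time, at most $3\sqrt{|R|}$ vertices that separate the part into two sides of mass at most $2\mu/3$. Add the separator vertices one at a time to the currently lighter side. Each has mass at most $\mu/3$, so both sides end with mass in $[\mu/3,2\mu/3]$. At most $9\sqrt{|R|}$ edges join them.

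Every part created has mass at least $1/(6\rho)$. So there are at most $12\rho$ final parts, and at most $108\rho^{(j+3)/2}$ edges run between them. A final part has mass at most $1/(2\rho)$. It therefore has at most $\rho^j$ vertices and at most $108\rho^{(j+2)/2}$ edges to the outside of $R$. ∎

### 4.3 Proof of the upper bound

*Proof of Theorem 4.* Replace each vertex of degree $k>3$ by a path with $2k-1$ vertices and unit weights. Attach the old edges, in cyclic order, to the odd-numbered path vertices. This preserves planarity and $\operatorname{pm}(G)$, and the new graph has $O(n)$ vertices. So assume that $G$ has maximum degree at most 3. We may also assume that it has no isolated vertex.

Let $K$ be the skew-symmetric weighted adjacency matrix of a Kasteleyn orientation, so that $\det K=\operatorname{pm}(G)^2$. As in [MS06, Yus08], we pass to the positive semidefinite matrix $M=K^{\mathsf T}K$. Its entries are bounded by $n^{O(1)}$, and $\det M=\operatorname{pm}(G)^4$.

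Fix a constant $h$ and let $\rho=\max(24,\lceil n^{1/h}\rceil)$. The whole vertex set is an $h$-piece. Applying Lemma 16 recursively gives a tree with at most $(12\rho)^{h-j}$ pieces on level $j$ and singletons on level 0.

*Schur complements.* For a piece $R$, let $M_R=\sum_{v\in R}k_v^{\mathsf T}k_v$, where $k_v$ is row $v$ of $K$. We index $M_R$ by the vertices that have a neighbour in $R$. Let $I(R)$ consist of those whose neighbours all lie in $R$, and let $\partial R$ consist of the others. On level 0, we instead put $I(R)=\emptyset$ and let $\partial R$ contain all of the at most three indices. On higher levels, every vertex of $\partial R$ is an end of an edge leaving $R$. On level $j$ we thus have

$$|\partial R|\le w_j:=\lceil432\rho^{(j+3)/2}\rceil.$$

Note that $M_R[I(R)]=M[I(R)]$. If this matrix is singular, then so is the positive semidefinite matrix $M$, and the answer is 0. Otherwise, let $S_R$ be its Schur complement in $M_R$. Since $0\preceq S_R\preceq M_R[\partial R]$, the entries of $S_R$ are bounded by $n^{O(1)}$.

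Going up the tree, we compute $\det M[I(R)]$ and a realization of $S_R$ of order at most $3w_j$ with $b_j$-bit entries. On level 0, take $(k_v^{\mathsf T},1,k_v)$. Choose $b_0=O(\log n)$ so large that $2^{b_0}$ exceeds all weights, all entries of the matrices $S_R$ and all matrix orders below.

*Merging.* Let $R$ lie on level $j\ge1$ and have children $R_1,R_2,\dots$. An index in $I(R_i)$ occurs in no other child. Eliminating all these indices from $M_R=\sum_iM_{R_i}$ therefore leaves $W=\sum_iS_{R_i}$, with the summands padded by zeros. The index set of $W$ is the disjoint union of $\partial=\partial R$ and $E=I(R)\setminus\bigcup_iI(R_i)$. We have

$$\det M[I(R)]=\det W[E]\cdot\prod_i\det M[I(R_i)], \tag{8}$$

and $S_R$ is the Schur complement of $W[E]$ in $W$.

The realizations of the children combine into a realization $W=XH^{-1}Y$ with block diagonal $H$. Let $X_E,X_\partial$ be the row blocks of $X$, and let $Y_E,Y_\partial$ be the column blocks of $Y$. Block elimination shows that

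$$\hat H=\begin{pmatrix}H&Y_E\\X_E&0\end{pmatrix}$$

satisfies $|\det\hat H|=|\det H|\cdot\det W[E]$. When $\hat H$ is nonsingular, it also gives

$$S_R=\begin{pmatrix}X_\partial&0\end{pmatrix}\hat H^{-1}\begin{pmatrix}Y_\partial\\0\end{pmatrix}. \tag{9}$$

Test $\hat H$ for singularity modulo a random prime with $O(\log n)$ bits, and output 0 if it is singular there. Its determinant has $n^{O(1)}$ bits, so the error probability can be made at most $n^{-2}$. Otherwise, use Fact 6 to compute $|\det\hat H|$ and $|\det H|$, and evaluate (8). Then pad the realization (9) to order $d_j=48\rho\,w_{j-1}$ and compress it by Lemma 15 with $w=w_j$. At the root, (8) gives $\det M$ and hence $|\operatorname{pm}(G)|$.

*Running time.* We have $d_j=O(\rho^{(j+4)/2})$ and $d_j/w_j=O(\sqrt\rho)$. Lemma 15 gives $b_j=O(\sqrt\rho\,b_{j-1})$. Since $h$ is constant, $b_j=O(\rho^{j/2}\log n)$. The expected time on level $j$ is therefore at most

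$$\rho^{h-j}\cdot\rho^{\theta(j+4)/2+j/2}\cdot n^{o(1)}\le n^{(\theta+1)/2+6/h+o(1)}.$$

Choose $\theta$ close to $\omega$ and $h$ large. Aborting after a large constant multiple of the expected time gives a worst-case bound with bounded error.

*The sign.* Suppose $\operatorname{pm}(G)\ne0$. As this number has $O(n\log n)$ bits, we can find an odd prime $p=\tilde O(n)$ that does not divide it in time $\tilde O(n)$. Replace every weight by its least nonnegative residue modulo $p$, and run the algorithm again. The new count is nonnegative, so it is computed exactly. It is congruent to $\operatorname{pm}(G)$ modulo $p$, which determines the sign. ∎
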